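# Critical Singularity of the Lyapunov Exponent of Unitary Fermi Gases at the Superfluid Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth rate $\lambda_L$ of the out-of-time-ordered correlator of an $N$-flavor Fermi gas is analyzed as the superfluid transition is approached from the normal side. The results hold at unitarity and at every other critical point with positive chemical potential. Although the quasiparticle damping diverges on the Fermi surface, $N\lambda_L$ has a finite limit $\Lambda_c$. The growing mode diverges there as the fourth power of a logarithm. As a consequence $\Lambda_c-N\lambda_L\propto\sqrt t\,\ln^8(1/t)$, with $t=(T-T_c)/T_c$, and $\lambda_L$ is strictly monotonic near the transition. Retardation of the pair propagators rounds this cusp at $t\sim1/N$ and produces a term $N^{-3/2}\ln^8N$ in $\lambda_L$ at $T_c$. These statements are proved for the ladder equation with on-shell fermions.

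## I. Introduction

The spreading of quantum information in a many-body system can be measured by an out-of-time-ordered correlator (OTOC) [1]. Its growth rate, the Lyapunov exponent $\lambda_L$, obeys the bound $\lambda_L\le2\pi T$ [2]. In weakly coupled and large-$N$ systems it follows from a sum of ladder diagrams [3], or equivalently from a kinetic equation [4,5].

For the unitary Fermi gas, Zhang computed $\lambda_L$ at high and at low temperature [6]. Han and Liu studied the intermediate regime at order $1/N$ [7]. They found numerically that $\lambda_L$ rises as the gas is cooled or tuned toward unitarity. Their calculation ends at $T=1.1\,T_c$, because the divergence of the pair propagator makes it unstable closer to the transition.

Other work does not settle what happens at $T_c$. Aron, Brunet and Mitra derived the kinetic equation for scrambling near a superconducting transition [8]. They projected it onto the Fermi surface and obtained $\lambda_L=2/\tau_{\rm sc}$, with the scattering time $\tau_{\rm sc}$ as a parameter. In the Gaussian theory, however, the scattering rate on the Fermi surface diverges logarithmically at $T_c$ [9], so the energy dependence cannot be dropped. Schuckert and Knap observed a cusp of $\lambda_L$ at a thermal transition in simulations of a two-dimensional classical scalar field [10]. We know of no determination of the critical singularity for a Fermi gas.

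In this work we obtain that singularity from the full energy-dependent ladder equation. We show that $\lambda_L$ stays finite and has a cusp $\sqrt t\,\ln^8(1/t)$, whose exponents do not depend on the scattering length. Near the critical line this proves the monotonic trends seen in Ref. [7]. We also keep the dependence of the two-rung kernel on the growth rate, which is normally neglected at order $1/N$. It makes the exponent at $T_c$ nonanalytic in $1/N$.

## II. Model

We use the $N$-flavor Hamiltonian [7,11]

$$
\hat H=\int d^3{\bf r}\Big\{\sum_{i\alpha}\hat\psi^\dagger_{i\alpha}\Big(-\frac{\nabla^2}{2m}-\mu\Big)\hat\psi_{i\alpha}-\frac gN\sum_{ij}\hat\psi^\dagger_{i\uparrow}\hat\psi^\dagger_{i\downarrow}\hat\psi_{j\downarrow}\hat\psi_{j\uparrow}\Big\},
$$

with $1/g=-m/4\pi a_s+\int\frac{d^3k}{(2\pi)^3}\frac m{k^2}$. We assume $\mu>0$. This covers the transition on the BCS side, at unitarity, and on the BEC side up to the zero of $\mu$. The units are $\hbar=k_B=2m=\mu=1$.

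A fermion has energy $x=k^2-1$, and we write $s(x)=1/[2\cosh(\beta x/2)]$. A pair with total momentum $P$ and relative momentum $q$ has energy $\Omega=P^2/2+2q^2-2$. Its constituents have energies $x_{1,2}=\Omega/2\pm y$ with $|y|<Pq$. With $s_i=s(x_i)$, define

$$
B[F]=\int_{-Pq}^{Pq}dy\;s_1s_2\,F(x_1,x_2).
$$

Summing the pair bubbles gives the retarded propagator $\mathcal G_R=8\pi/(NM)$, where

$$
M(P,\Omega)=-\frac1{a_s}-iq+8\pi\int_0^\infty dR\,R\,\hat n(R)\,e^{iqR}\,\frac{\sin(PR/2)}{PR/2}.\tag{1}
$$

Here $\hat n(R)$ is the Fourier transform of the Fermi distribution. It decays faster than any power, so the integral and its derivatives are bounded for ${\rm Im}\,q\ge0$.

The distance to the transition is $r=M(0,0)=1/a_c(\beta)-1/a_s$, and $r=0$ is the Thouless criterion. We take $\beta$ and $r\ge0$ as independent variables and fix a critical point $(\beta_c,0)$. With $\Delta=P^2+|\Omega|$, Appendix B shows that

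$$
M=r+cP^2-d\,\Omega+O(\Delta^2),\qquad c>0,\quad{\rm Im}\,d=\beta/4.\tag{2}
$$

The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants. These may depend on $\beta_c$ and on fixed cutoffs.

## III. The Lyapunov exponent

We consider the regulated squared anticommutator of Ref. [7], integrated over space. Its ladder series has a solution growing as $e^{\lambda t}$ when

$$
\lambda s_1f_1=\frac{64\pi^2}N\int\frac{d^3k_2\,d^3k_3}{(2\pi)^5}\,\delta(x_1+x_2-x_3-x_4)\,s_2s_3s_4\left[\frac{f_2-f_1}{|M(P,\Omega)|^2}+\frac{f_3+f_4}{|M(P,\Omega+i\lambda/2)|^2}\right].\tag{3}
$$

Here $f_i=f(x_i)$, ${\bf P}={\bf k}_1+{\bf k}_2={\bf k}_3+{\bf k}_4$ and $\Omega=x_1+x_2$. The derivation is in Appendix A. The terms $f_1$, $f_2$ and $f_3+f_4$ come from the self-energy, the one-rung diagram and the two-rung diagrams.

The equations printed in Ref. [7] contain the two-rung kernel in only one of their two components. We keep it for every component and for both outgoing fermions, as in Refs. [6,8].

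To write Eq. (3) variationally, let $\|f\|^2=\int_{-1}^\infty\rho f^2dx$ with $\rho=\sqrt{1+x}\,s^2$. For $\sigma\ge0$ define $\mathcal E=\mathcal K-\mathcal D$ by

$$
\mathcal K[f]=\frac2\pi\int dP\,d\Omega\,\frac{B[f_1]^2}{|M(P,\Omega+i\sigma/2)|^2},\qquad
\mathcal D[f]=\frac1{2\pi}\int dP\,d\Omega\,\frac{B[1]\,B[(f_1-f_2)^2]}{|M(P,\Omega)|^2}.\tag{4}
$$

The integrals run over the pair continuum $q^2>0$. Then

$$
N\lambda_L=\Lambda(\beta,r,\lambda_L),\qquad\Lambda(\beta,r,\sigma)=\sup_f\frac{\mathcal E[f]}{\|f\|^2}.\tag{5}
$$

The usual order-$1/N$ exponent is $\Lambda(\beta,r,0)/N$.

Evaluate $c$ and $d$ at $\beta_c$, and set

$$
\varepsilon^2=r+2T_c|d|^2\sigma,\qquad\ell=\ln(1/\varepsilon),\qquad u=\ln(1/|x|).
$$

**Theorem.**

(a) *The number $\Lambda_c=\Lambda(\beta_c,0,0)$ is finite and positive. It is attained by a unique normalized positive function $f_c$, and for some $\kappa>0$*

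$$
f_c(x)=\kappa u^4+O(u^3),\qquad x\to0.\tag{6}
$$

(b) *Let $A=\pi T_c\kappa^2c^{-3/2}$. As $\varepsilon\to0$ with $|\beta-\beta_c|\lesssim\varepsilon^2$,*

$$
\Lambda(\beta,r,\sigma)=\Lambda_c-A\,\varepsilon\,\ell^8\,[1+O(1/\ell)].\tag{7}
$$

(c) *In the same limit with $\sigma=0$,*

$$
\partial_r\Lambda=-\frac{A\,\ell^8}{2\varepsilon}\,[1+O(1/\ell)].\tag{8}
$$

Part (a) is proved in Sec. IV and parts (b) and (c) in Sec. V.

## IV. Quantum chaos at the critical point

In this section $\beta=\beta_c$. The operator associated with $\mathcal E$ is

$$
(Lf)(x)=\int J(x,x')[f(x')-f(x)]\,dx'+\int K(x,x')f(x')\,dx'.
$$

Let $w$ denote the weight $|M|^{-2}$ in the corresponding integral of Eq. (4). The kernels are

$$
\rho(x)J=\frac{s(x)s(x')}\pi\int_{|k-k'|}^{k+k'}dP\,w\,B[1]\,\Big|_{\Omega=x+x'},
$$

$$
\rho(x)K=\frac2\pi\int dP\,d\Omega\;w\;s(x)s(\Omega-x)s(x')s(\Omega-x').\tag{9}
$$

The last integral is restricted to $|x-\Omega/2|<Pq$ and $|x'-\Omega/2|<Pq$. Both $\rho J$ and $\rho K$ are symmetric, with $J\ge0$ and $K>0$.

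### A. Existence of the growing mode

For small $b$, call $\Delta<b$ the *inner region* and its complement the *outer region*. Let $\delta$ be a small energy cutoff. Appendix B establishes three facts for small $\varepsilon$.

1. The inner part of $\mathcal K[f]$ is $\lesssim\int_{|x|\lesssim\sqrt b}f^2dx$, uniformly in $b$, $r$ and $\sigma$.
2. For fixed $b$, the outer parts of $\mathcal K$ and $\mathcal D$ are bounded, and that of $\mathcal K$ is compact. They differ from their values at $r=\sigma=0$ by $O(\varepsilon^{3/2})$ in norm.
3. $J(x,x')\gtrsim1/|x'|$ for $2|x|+\varepsilon<|x'|<\delta$.

Thus $\mathcal K$ is uniformly bounded and $\Lambda_c<\infty$. The trial function $f=1$ gives $\Lambda_c>0$.

Put $\|f\|_*^2=\|f\|^2+\mathcal D[f]$. Multiply the inequality $f(x)^2\le2[f(x)-f(x')]^2+2f(x')^2$ by $1/|x'|$ and integrate over the domain in fact 3. This gives a logarithmic Hardy inequality,

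$$
\int_{|x|<\delta}\ln\frac1{|x|+\varepsilon}\,f^2dx\lesssim\|f\|_*^2 .\tag{10}
$$

**Lemma.** *Let $(r_n,\sigma_n)\to0$, $\|f_n\|=1$ and $\liminf\mathcal E_n[f_n]\ge\Lambda_c$. Then every weak limit $f$ of $(f_n)$ is a normalized maximizer at the critical point.*

*Proof.* The numbers $\mathcal D_n[f_n]$ are bounded. By Eq. (10) and fact 1, the inner part of $\mathcal K_n[f_n]$ tends to zero when $n\to\infty$ and then $b\to0$. The inner part of $\mathcal D_n$ is nonnegative and can be dropped.

By fact 2, the outer part of $\mathcal K_n[f_n]$ converges, and the outer part of $\mathcal D_n[f_n]$ is lower semicontinuous. Letting $b\to0$ gives $\mathcal E[f]\ge\Lambda_c$ at the critical point. Since $\|f\|\le1$ and $\Lambda_c>0$, the claim follows. ∎

A maximizer therefore exists. Replacing $f$ by $|f|$ strictly increases $\mathcal E$ unless $f$ has one sign. Two maximizers thus cannot be orthogonal, so the maximizer $f_c$ is unique up to a factor. It solves $Lf_c=\Lambda_cf_c$ and is strictly positive.

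The lemma also gives a gap. For small $\varepsilon$,

$$
\Lambda_c\|\eta\|^2-\mathcal E[\eta]\gtrsim\|\eta\|_*^2\qquad\text{for all }\eta\perp f_c.\tag{11}
$$

Indeed, if the bound failed with $\|\eta\|^2$ on the right, the lemma would give a maximizer orthogonal to $f_c$. The stronger norm follows because $\mathcal D=\mathcal K-\mathcal E$ and $\mathcal K$ is bounded.

### B. The mode near the Fermi surface

Now let $r=\sigma=0$. Write $X=\max(|x|,|x'|)$, $\Omega=x+x'$ and $\gamma=2T_c/c$. For $X<\delta$, Appendix B gives

$$
K=\frac\gamma X+O(X^{-1/2}),\qquad
J=\frac{\alpha_{{\rm sgn}\,\Omega}}{|\Omega|}+O\Big(\frac{X^2}{\Omega^2}+|\Omega|^{-1/2}\Big),\qquad
J\lesssim\frac1{|\Omega|+X^2},\tag{12}
$$

with $\alpha_\pm>0$ and $\alpha_++\alpha_-=\gamma/2$. For $|x|<\delta/2$ it also gives

$$
\int_{|x'|>\delta}(J+K)|f|\,dx'\lesssim\|f\|.\tag{13}
$$

The total rate $\int J\,dx'$ is $\gamma u+O(1)$, which is the known logarithmic damping [9]. Call a jump $x\to x'$ *near* if $|x+x'|<|x|/2$, and *far* otherwise. By Eq. (12), each class has rate $\gamma u/2+O(1)$. Near jumps merely reflect the energy through the Fermi surface, so only half of the damping acts on a slowly varying even function.

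Define

$$
\Phi_f(u)=\int_{e^{-u}<|x'|<\delta}(\gamma+\alpha_{{\rm sgn}\,x'})\,f(x')\,\frac{dx'}{|x'|}.
$$

Suppose $\|f\|<\infty$ and $|f|\lesssim u^p$ on $|x|<\delta$, with $p\ge1$. Then for $|x|<\delta/2$,

$$
(L-\Lambda_c)f=\Phi_f(u)-\frac\gamma2u\,f(x)-\int_{\rm near}J\,[f(x)-f(x')]\,dx'+O(u^p).\tag{14}
$$

To check this, note that for $|x'|<2|x|$ both $K$ and the far part of $J$ are $O(1/|x|)$. For $2|x|<|x'|<\delta$ their sum differs from the kernel of $\Phi_f$ by $O(|x|/x'^2+|x'|^{-1/2})$. These errors integrate to $O(u^p)$, and Eq. (13) covers the rest.

For $f=u^p$ on $|x|<\delta$ and zero elsewhere, the near integral is $O(u^{p-1})$. Since $2\gamma+\alpha_++\alpha_-=5\gamma/2$,

$$
(L-\Lambda_c)u^p=\frac\gamma2\Big(\frac5{p+1}-1\Big)u^{p+1}+O(u^p).\tag{15}
$$

This singles out $p=4$. We now prove that $f_c$ has this behavior.

*Step 1: two-sided bounds.* Let $g_\pm=u^4\pm u^{7/2}$ on $|x|<\delta$ and zero elsewhere. By Eq. (15), $\pm(L-\Lambda_c)g_\pm\gtrsim u^{9/2}$ on a smaller interval $I=\{|x|<\delta_1\}$.

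We use the following comparison principle. If $z$ is supported in $I$, $\|z\|_*<\infty$ and $(\Lambda_c-L)z\le0$ on $I$, then $z\le0$. To see this, let $z_+$ be the positive part of $z$. The off-diagonal kernel of $L$ is nonnegative, so

$$
\Lambda_c\|z_+\|^2-\mathcal E[z_+]\le\langle z_+,(\Lambda_c-L)z\rangle\le0 .
$$

Hence $z_+$ is a multiple of $f_c$. It vanishes outside $I$, so it is zero.

Apply the principle to the restrictions to $I$ of $f_c-Cg_-$ and of $g_+/C-f_c$. Restriction adds to $(\Lambda_c-L)z$ the integral of $J+K$ over $x'\notin I$ against the unrestricted function.

- For the first function, this integral is bounded above uniformly in $C$ and $x\in I$, by Eqs. (12) and (13).
- For the second, it is negative for large $C$, because $\int_{x'\notin I}Kf_c\,dx'$ has a positive lower bound.

Both hypotheses therefore hold for large $C$, and $f_c\asymp u^4$ on $I$. From now on we replace $\delta$ by $\delta_1$.

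*Step 2: the sharp form.* Write $\Phi=\Phi_{f_c}$, $\bar f(u)=2\Phi(u)/(\gamma u)$ and $e=f_c-\bar f$. Step 1 gives $e=O(u^4)$ and $\bar f'(u)=O(u^3)$. Equation (14) becomes

$$
\frac\gamma2u\,e(x)+\int_{\rm near}J\,[e(x)-e(x')]\,dx'=O(u^4).
$$

The near rate is $\gamma u/2+O(1)$, and a near jump changes $u$ by less than one. For large $u$ it follows that

$$
|e(x)|\le\tfrac23\sup_{|u'-u|<1}|e(x')|+O(u^3).
$$

Iterating $\lfloor u/2\rfloor$ times gives $e=O(u^3)$. Therefore

$$
\Phi'(u)=\sum_\pm(\gamma+\alpha_\pm)f_c(\pm e^{-u})=\frac{5\Phi}u+O(u^3).
$$

Thus $(\Phi/u^5)'=O(u^{-2})$, and $\Phi/u^5$ converges with error $O(1/u)$. The limit is positive by Step 1. This proves Eq. (6) and part (a). ∎

## V. The behavior near the critical point

### A. The cusp

First take $\beta=\beta_c$. Let $V$ be the form $\mathcal E$ at $r=\sigma=0$ minus the form at $(r,\sigma)$. Using Eq. (6), Appendix C shows that

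$$
V[f_c]=A\varepsilon\ell^8+O(\varepsilon\ell^7),\qquad|V[f_c,\eta]|\lesssim(\varepsilon\ell^7)^{1/2}\|\eta\|_* ,\tag{16}
$$

where $V[\cdot,\cdot]$ is the associated bilinear form.

The trial function $f_c$ gives $\Lambda_c-\Lambda\le V[f_c]$. For the converse, write $f=f_c+\eta$ with $\eta\perp f_c$. The eigenvalue equation and Eqs. (11) and (16) give

$$
\begin{aligned}
\Lambda_c\|f\|^2-\mathcal E[f]&=V[f_c]+2V[f_c,\eta]+\Lambda_c\|\eta\|^2-\mathcal E[\eta]\\
&\ge V[f_c]-C\varepsilon\ell^7+C^{-1}\|\eta\|_*^2 .
\end{aligned}\tag{17}
$$

Divide by $\|f\|^2=1+\|\eta\|^2$. Since $V[f_c]\to0$, we obtain $\Lambda_c-\Lambda\ge V[f_c]-C\varepsilon\ell^7$. Functions orthogonal to $f_c$ are covered by Eq. (11).

Appendix D shows that, uniformly for small $r$ and $\sigma$ and for $\beta,\beta'$ near $\beta_c$,

$$
|\Lambda(\beta,r,\sigma)-\Lambda(\beta',r,\sigma)|\lesssim|\beta-\beta'|.\tag{18}
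$$

This proves part (b).

For part (c), let $\sigma=0$ and $r>0$. The form $\mathcal E$ is then bounded and continuously differentiable in $r$. Its top eigenvalue is simple and isolated by Eq. (11). Hence $\partial_r\Lambda=\partial_r\mathcal E[f]/\|f\|^2$, evaluated on the maximizer $f=f_c+\eta$.

Equation (17) implies $\|\eta\|_*^2\lesssim\varepsilon\ell^7$. This remains true for $|\beta-\beta_c|\lesssim r$, because the identification in Appendix D changes the Rayleigh quotient by only $O(\varepsilon^2)$. For such $\eta$, Appendix C gives

$$
r\,\partial_r\mathcal E[f_c+\eta]=-\tfrac12A\varepsilon\ell^8+O(\varepsilon\ell^7),\tag{19}
$$

which proves part (c). ∎

At fixed $a_s$ we have $r=r_1t+O(t^2)$. Here $r_1>0$, because $\tanh(\beta x/2)/x$ increases with $\beta$. The order-$1/N$ exponent is therefore

$$
\boxed{\;N\lambda_L=\Lambda_c-\frac{A\sqrt{r_1}}{256}\,\sqrt t\,\ln^8\frac1t\,\Big[1+O\Big(\frac1{\ln(1/t)}\Big)\Big].\;}\tag{20}
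$$

At fixed temperature the same law holds with $r_1t$ replaced by $1/a_c-1/a_s$.

The divergent derivative in Eq. (8) dominates the bounded variation in Eq. (18). Hence $\lambda_L$ increases strictly along the last stretch of any smooth path that meets the critical line transversally. This includes cooling at unitarity and increasing $1/a_s$ at fixed temperature. Fixing the density instead of $\mu$ changes the path and the unit of energy smoothly, so it does not affect these conclusions.

### B. Rounding at finite $N$

We now keep $\sigma=\lambda_L$ in Eq. (5). For small $\varepsilon$, $\Lambda$ is continuous in $\sigma>0$ and close to $\Lambda_c$. So for large $N$ and small $r$ the equation has a small solution, and every small solution satisfies $\lambda_L=(\Lambda_c/N)[1+O(\varepsilon\ell^8)]$. Inserting this in Eq. (7) gives

$$
N\lambda_L=\Lambda_c-A\,\varepsilon_N\ln^8\frac1{\varepsilon_N}\Big[1+O\Big(\frac1{\ln(1/\varepsilon_N)}\Big)\Big],\qquad
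\varepsilon_N^2=r+\frac{2T_c|d|^2\Lambda_c}N.\tag{21}
$$

This holds uniformly in the product $Nr$. In particular, at the transition,

$$
\boxed{\;\lambda_L=\frac{\Lambda_c}N-\frac{A|d|\sqrt{2T_c\Lambda_c}}{256}\,\frac{\ln^8N}{N^{3/2}}\Big[1+O\Big(\frac1{\ln N}\Big)\Big].\;}\tag{22}
$$

By Eq. (2), the intensity of the uniform pair mode relaxes at the rate $\Gamma_p=r/(2T_c|d|^2)$. Thus $\varepsilon^2=2T_c|d|^2(\Gamma_p+\lambda_L)$, and the cusp is rounded when pairs relax more slowly than the OTOC grows. The same amplitude $A$ controls Eqs. (20) and (22).

## VI. Conclusions

We have determined the critical behavior of the ladder Lyapunov exponent at every point of the superfluid transition with $\mu>0$, including unitarity. The exponent is finite at $T_c$ and approaches its limit monotonically with a cusp $\sqrt t\ln^8(1/t)$. The power eight is twice the power in the growing mode. That power is fixed by the ratio $5:1$ of gain to effective loss near the Fermi surface.

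The results have three limitations.

- The theorem concerns Eq. (3), with on-shell fermions and Gaussian pair fluctuations. It does not describe the non-Gaussian critical region of the $N=1$ gas.
- Equations (21) and (22) follow rigorously from Eq. (3). We have not proved that diagrams omitted from that equation are smaller than the $N^{-3/2}\ln^8N$ term.
- The constants $\Lambda_c$ and $\kappa$ are defined by the critical eigenvalue problem and have not been evaluated. The relative corrections decay only as $1/\ell$, so the pure power $\ell^8$ requires very small $\varepsilon$.

## Appendix A: Reduction of the ladder series

The ladder kernel is obtained by varying the Dyson equations for the Wightman functions that join the two time folds [4,12]. These equations are

$$
G_W=G_R\Sigma_WG_R^*,\qquad\mathcal G_W=\mathcal G_R\Pi_W\mathcal G_R^*.
$$

For on-shell fermions, $G_W=2\pi\delta(\omega-x)s(x)$, and

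$$
\Pi_W=N\int\frac{d^3k_3}{(2\pi)^2}\,\delta(\Omega-x_3-x_4)\,s_3s_4,\qquad
\Sigma_W=\int\frac{d^3k_2}{(2\pi)^3}\,s_2\,\mathcal G_W=2\Gamma s_1 .
$$

The last equality is the equilibrium relation for the damping $\Gamma$.

Let $s\to s(1+fe^{\lambda t})$ to first order in $f$. The kernels are nonnegative, so the fastest mode is isotropic and is the same for all spins, flavors and orientations of the rung. Each pair of retarded lines has its frequency shifted by $i\lambda/2$. For the fermions we use the quasiparticle approximation of Refs. [3,7],

$$
|G_R(\omega+i\lambda/2)|^2\to\frac{2\pi\delta(\omega-x)}{\lambda+2\Gamma}.
$$

It gives

$$
(\lambda+2\Gamma)s_1f_1=\int\frac{d^3k_2}{(2\pi)^3}\,s_2\Big[\mathcal G_Wf_2+|\mathcal G_R(\Omega+i\lambda/2)|^2\,\delta\Pi_W\Big].
$$

Here $\delta\Pi_W$ is $\Pi_W$ with $f_3+f_4$ inserted in the integrand. This is Eq. (3).

Multiply Eq. (3) by $s_1f_1$ and integrate over ${\bf k}_1$. Use $d^3k=2\pi k\,dx$ and, for each of the two pairs,

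$$
\int d^3k_3\,\delta(\Omega-x_3-x_4)=\frac\pi{2P}\int_{-Pq}^{Pq}dy.
$$

The result is $N\lambda\|f\|^2=\mathcal E[f]$ at $\sigma=\lambda$. Equation (9) follows from $d\Omega\,dy=dx_1dx_2$.

## Appendix B: Estimates of the kernels

### 1. The pair propagator

The identity $1-n_1-n_2=2\sinh(\beta\Omega/2)s_1s_2$ for the Fermi functions gives

$$
{\rm Im}\,M=-\sinh(\beta\Omega/2)\,B[1]/P.
$$

Near the origin $B[1]=(P/2)[1+O(\Delta)]$, so ${\rm Im}\,d=\beta/4$. Since $x_{1,2}\ge-1$, we also have $|{\rm Im}\,M|\gtrsim q\,|\tanh(\beta\Omega/2)|$ throughout the continuum.

At zero frequency the Matsubara representation of the bubble gives

$$
M(P,0)-r=4\pi T\sum_n\int\frac{d^3k}{(2\pi)^3}\,\big|G(i\omega_n,{\bf k}+{\bf P}/2)-G(i\omega_n,{\bf k}-{\bf P}/2)\big|^2,
$$

where $G$ is the free propagator. This is positive for $P>0$ and shows that $c>0$. Equation (2) is then the Taylor expansion of Eq. (1).

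Let $\tilde M=r+cP^2-d(\Omega+i\sigma/2)$. In the inner region $|M(P,\Omega+i\sigma/2)|\asymp|\tilde M|\asymp\varepsilon^2+\Delta$. A Lorentzian integral gives

$$
\int_{-\infty}^\infty\frac{d\Omega}{|\tilde M|^2}=\frac{4\pi T_c}{\varepsilon^2+cP^2}.\tag{B1}
$$

In the outer region the preceding bounds give $|M|\gtrsim q$. Moreover $|M|\gtrsim1$ there when $|\Omega|$ is small.

The frequency shift replaces $q$ by $q_\sigma=(q^2+i\sigma/4)^{1/2}$, with $|q_\sigma-q|\lesssim\sigma/(q+\sqrt\sigma)$. The bound $|M|\gtrsim q$ survives this shift. For $q\gg\sqrt\sigma$ the change in $M$ is negligible. For $q\lesssim\sqrt\sigma$, Eq. (1) gives ${\rm Im}\,M=h\,{\rm Re}\,q_\sigma+O(\sigma)$, where $h$ is real and is bounded away from zero unless $|\Omega|$ is small. The outer weights therefore satisfy

$$
w\lesssim q^{-2},\qquad|w-w_0|\lesssim r\,q^{-3}+\sigma^{3/4}q^{-7/2},\tag{B2}
$$

where $w_0$ is the critical weight.

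### 2. The outer region

For any weight $0\le w\le q^{-p}$ with $1\le p<4$, the rate $\nu_w=\int J\,dx'$ obeys

$$
\nu_w(x_1)=\frac1{\pi^2}\int d^3k_2\,\frac{s_2}{s_1}\,\frac{wB[1]}P\lesssim\int d^3k_2\,e^{-\beta x_2}q^{1-p}\lesssim1.\tag{B3}
$$

We used $B[1]\lesssim Pq\,e^{-\beta\Omega/2}$ and $q=|{\bf k}_1-{\bf k}_2|/2$. By Cauchy–Schwarz, each form in Eq. (4) with weight $w$ is at most $2\int\rho\nu_wf^2dx$. With Eq. (B2) this gives the norm bounds in fact 2. The same estimates give continuous differentiability in $r$ for $r>0$.

The outer part of $\mathcal K$ is an integral of positive rank-one forms. Its trace is

$$
\lesssim\int\frac{d^3k_1\,d^3k_2\;s_2^2}{k_1\,|{\bf k}_1+{\bf k}_2|\,|{\bf k}_1-{\bf k}_2|^2}\asymp\int\frac{d^3k_2\,s_2^2}{k_2}<\infty,\tag{B4}
$$

so it is compact.

The outer contribution to $\rho K$ is also bounded pointwise. Indeed $d\Omega=4q\,dq$, the allowed range of $P$ has length at most $4q$, and the four factors $s$ are $\lesssim e^{-\beta\Omega}$.

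If $|x|<\delta/2$ and $|x'|>\delta$, both $P$ and $q$ are bounded below, and $\Omega\ge x'-1$. Hence $J+K\lesssim e^{-3\beta x'/4}$. Cauchy–Schwarz then gives Eq. (13).

### 3. The inner region

Consider $K$ at criticality. For $|\Omega|<P^{3/2}$, the constraints in Eq. (9) reduce to $P>X[1+O(X^{1/2})]$. By Eq. (B1) and $\rho(0)=1/4$, this part contributes

$$
\frac1{2\pi}\int_XdP\,\frac{4\pi T_c}{cP^2}\,[1+O(P^{1/2})]=\frac\gamma X+O(X^{-1/2}).
$$

The part with $|\Omega|>P^{3/2}$ and $P\gtrsim X$ is $O(X^{-1/2})$. For $P\ll X$, the constraints confine $\Omega$ to a window of width $O(P)$ at $|\Omega|\asymp X$, which contributes $O(1)$. This proves the estimate of $K$ in Eq. (12).

Away from criticality $w\lesssim w_0$, so $K\lesssim1/X$ still holds. The kernel $1/X$ is bounded on $L^2(\mathbb R)$ by Schur's test, because $\int|x'|^{-1/2}X^{-1}dx'=8|x|^{-1/2}$. This proves fact 1.

For $J$ at criticality, the leading term is

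$$
\frac1{2\pi}\int_0^\infty\frac{P\,dP}{|cP^2-d\Omega|^2}=\frac{\alpha_{{\rm sgn}\,\Omega}}{|\Omega|},\qquad\alpha_\pm=\frac1{4\pi c}\int_0^\infty\frac{dz}{|z\mp d|^2}.
$$

Thus $\alpha_++\alpha_-=T_c/c=\gamma/2$. Restoring the lower limit $|k-k'|\asymp|x-x'|$ costs $O(X^2/\Omega^2)$. The variation of the prefactor costs $O(1+X^2/\Omega^2)$. The relative corrections $O(\Delta)$ and the outer region cost $O(\ln(1/|\Omega|))$.

Keeping the lower limit gives $J\lesssim[|\Omega|+(x-x')^2]^{-1}\lesssim(|\Omega|+X^2)^{-1}$. This completes the proof of Eq. (12).

For fact 3, keep only $C|x'|<P<|x'|^{1/2}$ in Eq. (9). There $|M|\lesssim|x'|$ and $B[1]\asymp P$, so $J\gtrsim1/|x'|$.

## Appendix C: Effect of the detuning

Choose $b$ so that all energies in the inner region satisfy $|x|<\delta$. The outer part of $V$ has norm $O(\varepsilon^{3/2})$, which is negligible in Eq. (16). In the inner region both weights obey

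$$
|w-w_0|\lesssim v\equiv\frac{\varepsilon^2}{\Delta^2(\varepsilon^2+\Delta)}.
$$

A subscript $v$ denotes a kernel or form with this weight.

### 1. The two-rung term

Split the integral for $K_v$ at $P\asymp X$, as in Appendix B. This gives $K_v\lesssim\varepsilon^2/[X(\varepsilon^2+X^2)]$. The boundedness of the kernel $1/X$ then implies

$$
\mathcal K_v[f]\lesssim\int_{|x|<\delta}\frac{\varepsilon^2f^2}{\varepsilon^2+x^2}\,dx.
$$

Hence $\mathcal K_v[f_c]\lesssim\varepsilon\ell^8$. Also $\varepsilon^2/(\varepsilon^2+x^2)\lesssim\ell^{-1}\ln[1/(|x|+\varepsilon)]$, as one sees by treating $|x|<\sqrt\varepsilon$ and $|x|>\sqrt\varepsilon$ separately. Equation (10) then gives $\mathcal K_v[\eta]\lesssim\|\eta\|_*^2/\ell$. By Cauchy–Schwarz, the two-rung part of $V[f_c,\eta]$ obeys the bound in Eq. (16).

For the diagonal term, Eq. (6) gives

$$
B[f_c]=\frac{\kappa P}2\Big[\ln^4\frac1P+O\Big(\ln^3\frac1P\Big)\Big]\qquad(|\Omega|<P).
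$$

For $|\Omega|>P$ we still have $B[f_c]\lesssim P\ln^4(1/P)$, and that region contributes $O(\varepsilon^2)$.

Replacing $M$ by $\tilde M$ in both weights changes $w_0-w$ by $O((\varepsilon^2+\Delta)v)$, which also contributes $O(\varepsilon^2)$. The $O(\ln^3)$ remainder in $B[f_c]$ contributes $O(\varepsilon\ell^7)$. Equation (B1) gives the main term:

$$
\frac{\kappa^2}{2\pi}\int_0dP\,P^2\ln^8\frac1P\left[\frac{4\pi T_c}{cP^2}-\frac{4\pi T_c}{\varepsilon^2+cP^2}\right]
=\frac{\pi T_c\kappa^2}{c^{3/2}}\,\varepsilon\ell^8+O(\varepsilon\ell^7).\tag{C1}
$$

### 2. The one-rung and damping terms

Integration over $P$ gives $J_v\lesssim\varepsilon^2/[\Delta_0(\varepsilon^2+\Delta_0)]$, where $\Delta_0=|x+x'|+x^2$.

By Eq. (6), $|f_c(x)-f_c(x')|\lesssim u^3$ for near jumps. For far jumps we use the bound $u^4+u'^4$. Therefore

$$
\chi(x)\equiv\int J_v\,|f_c(x)-f_c(x')|\,dx'\lesssim u^3\ln\Big(1+\frac{\varepsilon^2}{x^2}\Big)+u^4\ln\Big(1+\frac{\varepsilon^2}{|x|}\Big).
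$$

It follows that $\|\chi\|^2\lesssim\varepsilon\ell^6$ and $\mathcal D_v[f_c]\le\langle f_c,\chi\rangle\lesssim\varepsilon\ell^7$. The contribution of these terms to $V[f_c,\eta]$ is $\lesssim\|\chi\|\,\|\eta\|$. Together with Eq. (C1), this proves Eq. (16).

### 3. The derivative

Let $\sigma=0$ and $\|\eta\|_*^2\lesssim\varepsilon\ell^7$. The outer part of $r\partial_r\mathcal E$ is $O(r)$. In the inner region $r|\partial_rw|\lesssim\min(v,w)$, so

$$
|r\partial_r\mathcal D[f_c+\eta]|\lesssim\mathcal D_v[f_c]+\mathcal D[\eta]\lesssim\varepsilon\ell^7.
$$

The terms of $r\partial_r\mathcal K$ that contain $\eta$ are $O(\varepsilon\ell^7)$, by the bounds on $\mathcal K_v$ above.

The remaining term is computed as in Eq. (C1), with the bracket replaced by $-4\pi T_c\,r/(r+cP^2)^2$. It equals $-A\varepsilon\ell^8/2+O(\varepsilon\ell^7)$. A change $|\beta-\beta_c|\lesssim r$ alters the inner integrands by $O(r)$ times their bounds. This proves Eq. (19).

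## Appendix D: Dependence on temperature

We compare $\beta$ and $\beta'$ at equal $r$ and $\sigma$. Map $f$ to $f'$, where $f'=f$ for $|x|<\delta$ and $f'=fs_\beta/s_{\beta'}$ elsewhere. The two norms agree up to a factor $1+O(|\beta-\beta'|)$.

The function $M-r$ is smooth near the origin and vanishes there. The inner weights and the inner factors $s$ therefore also agree up to such a factor. So do the inner parts of $\mathcal K$ and of $\mathcal D$.

Write the outer forms in terms of $F=sf$, whose norm $\int kF^2dx$ does not depend on $\beta$. The map changes $F$ by a factor $1+O(|\beta-\beta'|)$. It remains to show that these forms have $\beta$-derivatives bounded in norm.

The derivative of a weight is $O(q^{-3})$ and is covered by Eq. (B3). The derivative of each $s(x)$ inserts a factor $-x/2+O(1)$. There are three cases.

- In the damping term these factors sum to $-x_2+O(1)$ by energy conservation, and Eq. (B3) still converges.
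- In the two-rung term they insert powers of $x_2$, and Eq. (B4) still converges.
- In the one-rung term the differentiated kernel on $L^2(d^3k)$ is $\lesssim q^{-1}(1+|\Omega|)e^{-\beta\Omega/2}$. It is bounded by Schur's test.

Thus $\mathcal E_{\beta'}[f']=\mathcal E_\beta[f]+O(|\beta-\beta'|)\,\|f\|_*^2$. Whenever $\mathcal E[f]\ge0$ we have $\mathcal D[f]\le\mathcal K[f]$, and hence $\|f\|_*\lesssim\|f\|$. Taking suprema in both directions proves Eq. (18).
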